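\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\vv}{\mathbf v}
\newcommand{\red}{/\!\!/}

\begin{document}

\title[Counting Fourier-Mukai partners]{Counting Fourier-Mukai partners of a K3 surface by isotropic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Counting Formula of Hosono, Lian, Oguiso and Yau.
One elementary construction replaces both the surjectivity of the period map and
Nikulin's uniqueness theorem for indefinite lattices.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

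Since the work of Mukai [Mu] and Orlov [Or], it has been known that non-isomorphic
K3 surfaces can have equivalent derived categories. Hosono, Lian, Oguiso and Yau
[HLOY1, Theorem 2.3] determined how many such Fourier-Mukai (FM) partners a
projective K3 surface $X$ has. Their answer is a count of double cosets, summed over
the genus of the N\'eron-Severi lattice $NS(X)$.

The purpose of this note is to give a simpler proof of their formula, including the
interpretation of each summand (Theorem \ref{thm:count}).

The formula has a formal half and a substantial half. The formal half says that the
double cosets classify the ways of gluing the transcendental lattice $T(X)$ to a
lattice in the genus of $NS(X)$. It goes back to Nikulin [Ni] and Miranda and
Morrison [MM], and is known to take only a few lines (cf. [BH, Proposition 2.2]).
The substantial half says that every gluing comes from a FM partner. In [HLOY1] this
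is deduced from two deep results:
\begin{itemize}
\item[a)] the surjectivity of the period map, which provides a K3 surface $Y$;
\item[b)] the implication $T(Y)\simeq T(X)\Rightarrow D(Y)\simeq D(X)$ of the derived
Torelli theorem.
\end{itemize}
The proof of b) combines Mukai's moduli spaces with Nikulin's uniqueness theorem
[Ni, Theorems 1.14.2 and 1.14.4], which rests on spinor genera and strong
approximation. Hulek and Ploog [HP] give an account of the formula based on
overlattices. Ma ([Ma1, \S 3.1], [Ma2, Proposition 4.1]) obtains it from embeddings
of the hyperbolic plane $U$ into $NS(X)\oplus U$, again using a) and Nikulin's
theorem.

We assume none of a), b) and Nikulin's uniqueness theorem. Our observation is that
every gluing has the form $\Delta^\perp/\Delta$, where $\Delta$ is an explicit
diagonal subgroup of $H^2(X,\Z)\oplus U^{\oplus\rho}$ and $\rho$ is the Picard
number. One can divide by the basis vectors of $\Delta$ one at a time, and each
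division is the passage from a K3 surface to a fine moduli space of sheaves on it.
The surface $Y$ and the equivalence are thus produced together.

The simplification consists in trading those deep results for a page of linear
algebra over $\Z$. In fact b) comes out as a consequence
(Corollary \ref{cor:torelli}). What we do use is Theorem \ref{thm:input} and the
uniqueness of the even unimodular lattice of signature $(k,k)$. The earlier proofs
depend on these as well.

The lattice tools are classical. That even lattices with the same discriminant form
are stably isometric is a theorem of Wall and others ([Wa], [Ni, \S 1.3]).
Theorem \ref{thm:diag} is an explicit version of it, proved by the reduction along a
diagonal familiar from Witt groups. Lemma \ref{lem:plane} is the usual first step
toward Eichler's criterion (cf. [GHS, \S 3]). Chains of twisted equivalences were
used by Huybrechts [Hu2] to realize rational Hodge isometries. Our contribution is
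the way these tools are combined in Steps 3 and 4 of \S 2.

We prepare the lattices in \S 1 and prove the Counting Formula in \S 2.

\section{Gluings and isotropic reductions}

This section leads up to Theorem \ref{thm:diag}, which passes from one gluing of a
lattice to any other of the same signature.

All lattices are even and non-degenerate, and we write $x^2=(x,x)$. For a lattice
$L$, let $L^*\subset L\otimes\Q$ be its dual and $A_L=L^*/L$ its discriminant group,
with the quadratic form $q_L(\bar x)=x^2 \bmod 2\Z$. Here $\bar x$ is the class of
$x\in L^*$. An isometry $f$ of lattices induces an isometry $\bar f$ of discriminant
groups. The lattice $L(-1)$ is $L$ with the opposite form, and $U$ is $\Z^2$ with
the quadratic form $2xy$. By Milnor's theorem [Se, Chapter V, Theorem 5], an even
unimodular lattice of signature $(k,k)$ is isometric to $U^{\oplus k}$.

\begin{definition}
The {\it genus} $\mathcal G(S)$ of a lattice $S$ is the set of isometry classes of
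lattices with the same signature as $S$ and with discriminant form isometric to
$(A_S,q_S)$.
\end{definition}

This is condition 2) in [HLOY1, Definition-Theorem 1.3]. It agrees with the $p$-adic
definition [Ni, Corollary 1.9.4], and $\mathcal G(S)$ is finite [Cs, Chapter 9].
Neither fact is needed for the bijection constructed below.

\begin{definition}
A {\it glue map} from a lattice $M$ to a lattice $N$ is a group isomorphism
$\varphi:A_M\to A_N$ with $q_N\circ\varphi=-q_M$. Its {\it gluing} is
$$
M\cup_\varphi N:=\{(x,y)\in M^*\oplus N^* \mid \varphi(\bar x)=\bar y\}.
$$
\end{definition}

Note that this subgroup of $M^*\oplus N^*$ determines $\varphi$, and that $M$ and
$N$ are the orthogonal complements of each other in it.

\begin{lemma}\label{lem:glue} {\rm (cf. [Ni, \S 1.6])}
Every gluing is an even unimodular lattice. Conversely, if $M$ is a primitive
non-degenerate sublattice of an even unimodular lattice $L$ and $N=M^\perp$, then
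$L=M\cup_\varphi N$ for some glue map $\varphi$.
\end{lemma}

\begin{proof}
All squares in $M\cup_\varphi N$ are even, because $q_N\circ\varphi=-q_M$. The
sublattice $M\oplus N$ has index $|A_M|$ and determinant $\pm|A_M|^2$, so the gluing
is unimodular.

Conversely, we have $L\subset M^*\oplus N^*$. Both projections are surjective, since
$L$ is unimodular and a linear form on a primitive sublattice extends to $L$. Also
$L\cap M^*=M$ and $L\cap N^*=N$ by primitivity. Hence $L/(M\oplus N)$ is the graph
of an isomorphism $A_M\to A_N$, which is a glue map because $L$ is even.
\end{proof}

\begin{lemma}\label{lem:plane}
Any vector of $U^{\oplus k}$ can be moved into the first summand by an isometry of
$U^{\oplus k}$.
\end{lemma}

\begin{proof}
Identify $U\oplus U$ with the integral $2\times2$ matrices $x$, with quadratic form
$2\det x$, so that the diagonal matrices form the first summand. Left and right
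multiplications by $SL(2,\Z)$ are isometries, and they make any $x$ diagonal by the
Euclidean algorithm. Apply this to the first and the $i$-th summands for
$i=2,\dots,k$.
\end{proof}

\begin{definition}
Let $N$ be a sublattice of $L$. A {\it split isotropic system in $N$} is a sequence
$\vv=(v_1,\dots,v_k)$ in $N$ for which there are $u_1,\dots,u_k\in N$ with
$$
(v_i,v_j)=0,\qquad (u_i,v_j)=\delta_{ij}\qquad (1\le i,j\le k).
$$
The {\it reduction} of $L$ by $\vv$ is the lattice $L\red\vv:=\Delta^\perp/\Delta$,
where $\Delta=\sum\Z v_i$ and the orthogonal complement is taken in $L$.
\end{definition}

For $i\ge2$, both $v_i$ and $u_i$ are orthogonal to $v_1$. So the classes of
$v_2,\dots,v_k$ form a split isotropic system $\vv'$ in
$L\red v_1=v_1^\perp/\Z v_1$, and
\begin{equation}\label{eq:stages}
L\red\vv=(L\red v_1)\red\vv'.
\end{equation}

\begin{theorem}\label{thm:diag}
Let $\Lambda=T\cup_\alpha S$ and $\Lambda'=T\cup_\varphi S'$ be gluings, where $S$
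and $S'$ have the same signature and have rank $\rho$. Then there are a split
isotropic system $\vv$ of length $\rho$ in $S\oplus U^{\oplus\rho}$ and an isometry
$$
(\Lambda\oplus U^{\oplus\rho})\red\vv\simeq\Lambda'
$$
sending the class of each $t\in T$ to $t$.
\end{theorem}

\begin{proof}
The map $\beta=\varphi\circ\alpha^{-1}$ is a glue map from $S(-1)$ to $S'$. Its
gluing $W$ is even and unimodular of signature $(\rho,\rho)$, so we may identify $W$
with $U^{\oplus\rho}$. The elements of $\Lambda\oplus W$ are the quadruples
$$
(t,a,b,c)\in T^*\times S^*\times S^*\times (S')^*,\qquad
\bar a=\alpha(\bar t),\quad \bar c=\beta(\bar b),
$$
and such a quadruple has square $t^2+a^2-b^2+c^2$.

Let $e_1,\dots,e_\rho$ be a basis of $S$ and $e_1^*,\dots,e_\rho^*$ the dual basis
of $S^*$. Choose $c_i$ with $(-e_i^*,c_i)\in W$, and put
$$
v_i=(0,e_i,e_i,0),\qquad u_i=(0,0,-e_i^*,c_i).
$$
These vectors lie in $S\oplus W$ and satisfy $(v_i,v_j)=0$ and
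$(u_i,v_j)=\delta_{ij}$. The $v_i$ span the diagonal
$\Delta=\{(0,a,a,0)\mid a\in S\}$, and $\Delta^\perp$ is defined by $a=b$. The map
$$
\Delta^\perp\to T^*\oplus (S')^*,\qquad (t,a,a,c)\mapsto(t,c)
$$
preserves squares. Its image consists of the pairs with
$\bar c=\beta(\alpha(\bar t))=\varphi(\bar t)$, so it is $\Lambda'$. Its kernel is
$\Delta$, since $t=0$ forces $a\in S$.
\end{proof}

\section{FM partners of a K3 surface}

Varieties, including K3 surfaces, are smooth and projective over $\C$. We write
$D(X)$ for the bounded derived category of coherent sheaves on $X$. The set $FM(X)$
consists of the isomorphism classes of varieties $Y$ admitting a $\C$-linear exact
equivalence $D(Y)\simeq D(X)$.

A {\it Hodge lattice} is a lattice $L$ with a line $\C\omega\subset L\otimes\C$, its
{\it period}, such that $\omega^2=0$ and $(\omega,\bar\omega)>0$. A {\it Hodge
isometry} is an isometry matching the periods. The lattice $L\oplus U^{\oplus k}$
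inherits the period of $L$, and so does the reduction of $L$ by a system orthogonal
to $\omega$.

For a K3 surface $Z$, the lattice $H^2(Z,\Z)$ is even and unimodular of rank $22$,
with period $H^{2,0}(Z)=\C\omega_Z$. The sublattice
$NS(Z)=H^2(Z,\Z)\cap\omega_Z^\perp$ has signature $(1,\rho(Z)-1)$, and
$T(Z)=NS(Z)^\perp$ is a Hodge lattice with period $\C\omega_Z$. The Mukai lattice is
$H^0\oplus H^2\oplus H^4$ with $(r,l,s)^2=l^2-2rs$. We identify it with
$H^2(Z,\Z)\oplus U$.

The following three standard results are all the geometry we need.

\begin{theorem}\label{thm:input}
Let $Z$ be a K3 surface.
\begin{itemize}
\item[1)] {\rm (Global Torelli theorem, [BPV, Chapter VIII])} A K3 surface $Y$ is
isomorphic to $Z$ if and only if $H^2(Y,\Z)$ and $H^2(Z,\Z)$ are Hodge isometric.
\item[2)] {\rm ([Or, \S 3], [BM])} If $Y\in FM(Z)$, then $Y$ is a K3 surface and
$T(Y)$ is Hodge isometric to $T(Z)$.
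\item[3)] {\rm ([Mu], [Or, \S 3]; see [HL, \S 6.1], [Hu1, \S 10.3])} Let
$v=(r,l,s)\in NS(Z)\oplus U$ satisfy $r>0$, $v^2=0$, and $(u,v)=1$ for some
$u\in NS(Z)\oplus U$. For a suitable polarization, the moduli space $M$ of stable
sheaves on $Z$ with Mukai vector $v$ is a K3 surface, a universal sheaf gives
$D(M)\simeq D(Z)$, and $H^2(M,\Z)$ is Hodge isometric to
$(H^2(Z,\Z)\oplus U)\red v$.
\end{itemize}
\end{theorem}

Now fix a K3 surface $X$ and put
$$
S=NS(X),\quad T=T(X),\quad \omega=\omega_X,\quad \rho=\rho(X),\quad
G=O_{Hodge}(T,\C\omega),
$$
the last being the group of Hodge isometries of $T$. By Lemma \ref{lem:glue},
$H^2(X,\Z)=T\cup_\alpha S$ for a glue map $\alpha$. Let $S_1,\dots,S_m$ represent
the classes in $\mathcal G(S)$. For each $j$, fix a glue map $\varphi_j$ from $T$ to
$S_j$, for instance $\alpha$ followed by an isometry $A_S\simeq A_{S_j}$. The group
$O(S_j)$ acts on $O(A_{S_j})$ from the left through $f\mapsto\bar f$, and $G$ acts
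from the right through $g\mapsto\varphi_j\bar g\varphi_j^{-1}$.

\begin{theorem}\label{thm:count} {\bf (The Counting Formula of [HLOY1])}
For each $j$ there is a bijection
$$
\{Y\in FM(X)\mid NS(Y)\simeq S_j\}\;\longleftrightarrow\;
O(S_j)\backslash O(A_{S_j})/G,
$$
and each $Y\in FM(X)$ occurs for exactly one $j$. In particular,
$$
|FM(X)|=\sum_{j=1}^m\bigl|O(S_j)\backslash O(A_{S_j})/
O_{Hodge}(T(X),\C\omega_X)\bigr|.
$$
\end{theorem}

The glue maps from $T$ to $S_j$ are the maps $\sigma\varphi_j$ with
$\sigma\in O(A_{S_j})$. Let
$$
\Lambda_{j,\sigma}:=T\cup_{\sigma\varphi_j}S_j,
$$
with period $\C\omega$. Since $T\cap\omega^\perp=T\cap S=0$, we have
\begin{equation}\label{eq:ns}
\Lambda_{j,\sigma}\cap\omega^\perp=S_j.
\end{equation}
The proof has four steps. The first two are the known formal half, and the last two
construct the partners.

\medskip\noindent
{\it Step 1.} If $Y$ is a K3 surface with $T(Y)$ Hodge isometric to $T$, then
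$H^2(Y,\Z)$ is Hodge isometric to some $\Lambda_{j,\sigma}$.

\begin{proof}
Identify $T(Y)$ with $T$. By Lemma \ref{lem:glue}, $H^2(Y,\Z)$ is a gluing of $T$
and $NS(Y)$. Thus $NS(Y)$ has signature $(1,\rho-1)$ and discriminant form isometric
to $-q_T\simeq q_S$, so it can be identified with some $S_j$.
\end{proof}

\noindent
{\it Step 2.} The lattices $\Lambda_{j,\sigma}$ and $\Lambda_{i,\tau}$ are Hodge
isometric if and only if $i=j$ and $\sigma,\tau$ lie in the same double coset.

\begin{proof}
By (\ref{eq:ns}), a Hodge isometry maps $S_j$ onto $S_i$, and hence $T$ onto $T$. So
$i=j$, and the isometry is the extension of $g\oplus f$ for some $g\in G$ and
$f\in O(S_j)$. Any such $g\oplus f$ carries $T\cup_\varphi S_j$ onto
$T\cup_{\bar f\varphi\bar g^{-1}}S_j$. It therefore carries $\Lambda_{j,\sigma}$ onto
$\Lambda_{j,\tau}$ exactly when
$\tau=\bar f\,\sigma\,(\varphi_j\bar g^{-1}\varphi_j^{-1})$.
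\end{proof}

\noindent
{\it Step 3.} Let $Z$ be any K3 surface, $L=H^2(Z,\Z)\oplus U^{\oplus k}$, and $\vv$
a split isotropic system of length $k$ in $NS(Z)\oplus U^{\oplus k}$. Then
$L\red\vv$ is Hodge isometric to $H^2(Y,\Z)$ for some $Y\in FM(Z)$.

\begin{proof}
We use induction on $k$. For $k=0$ take $Y=Z$. Let $k\ge1$. We are free to move the
$v_i$ and $u_i$ simultaneously by a Hodge isometry of $L$. By Lemma \ref{lem:plane}
we may then assume that
$$
v_1=(r,l,s)\in NS(Z)\oplus U,
$$
where $U$ is the first summand. The component $u$ of $u_1$ in $NS(Z)\oplus U$
satisfies $(u,v_1)=1$.

We may also assume $r>0$. Indeed, if $r=s=0$, then $(h,l)=1$ for the
$NS(Z)$-component $h$ of $u$. Multiplication by $e^h=(1,h,h^2/2)$ is a Hodge isometry
of the Mukai lattice, and it turns $v_1$ into $(0,l,1)$. Once $(r,s)\ne(0,0)$, we get
$r>0$ by interchanging $r$ and $s$ and applying $-\mathrm{id}_U$ as necessary.

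Theorem \ref{thm:input} 3) now gives a K3 surface $M\in FM(Z)$ and a Hodge isometry
$$
L\red v_1\simeq H^2(M,\Z)\oplus U^{\oplus(k-1)}.
$$
The images of $v_i$ and $u_i$ for $i\ge2$ are orthogonal to the period, so they lie
in $NS(M)\oplus U^{\oplus(k-1)}$. By the induction hypothesis and (\ref{eq:stages}),
$L\red\vv$ is Hodge isometric to $H^2(Y,\Z)$ for some $Y\in FM(M)=FM(Z)$.
\end{proof}

\noindent
{\it Step 4.} Every $\Lambda_{j,\sigma}$ is Hodge isometric to $H^2(Y,\Z)$ for some
$Y\in FM(X)$.

\begin{proof}
Theorem \ref{thm:diag} gives a split isotropic system $\vv$ of length $\rho$ in
$NS(X)\oplus U^{\oplus\rho}$ and an isometry
$(H^2(X,\Z)\oplus U^{\oplus\rho})\red\vv\simeq\Lambda_{j,\sigma}$. This isometry is
the identity on $T$, so it preserves the period. Apply Step 3.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:count}.}
Send $Y\in FM(X)$ to the Hodge isometry class of $H^2(Y,\Z)$. By
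Theorem \ref{thm:input} 2) and Step 1, this maps $FM(X)$ to the set of Hodge
isometry classes of the $\Lambda_{j,\sigma}$. The map is injective by
Theorem \ref{thm:input} 1) and surjective by Step 4. By Step 2, its target is the
disjoint union of the sets $O(S_j)\backslash O(A_{S_j})/G$. By (\ref{eq:ns}), $Y$
goes to the $j$-th set exactly when $NS(Y)\simeq S_j$. \qed

\medskip
The half of the derived Torelli theorem that was assumed in [HLOY1] now follows.

\begin{corollary}\label{cor:torelli} {\rm (cf. [Mu], [Or])}
If $Y$ is a K3 surface with $T(Y)$ Hodge isometric to $T(X)$, then $Y\in FM(X)$.
\end{corollary}

\begin{proof}
Combine Steps 1 and 4 with Theorem \ref{thm:input} 1).
\end{proof}

\noindent
{\bf Remark.} Suppose that $NS(X)=\Z H$, with $H$ ample and $H^2=2n$. In the proof of
Theorem \ref{thm:diag}, the vector $(H,0)$ is primitive of square $-2n$ in
$W\simeq U$. Hence $v_1=(r,H,s)$ with $rs=n$ and $\gcd(r,s)=1$, and we can take
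$r>0$. So every partner of $X$ is a moduli space of sheaves with such a Mukai
vector, as was shown in [HLOY2, Theorem 2.1] and [St].

\end{document}
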